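\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{The Critical Dimension for Bootstrapping\\ High Dimensional Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the dimension $p$ of a stationary time series may grow with the sample size $n$ before Gaussian approximation over rectangles fails. The tail sums of the physical dependence measure in $L^q$ are assumed to be of order $q^\nu k^{-\alpha}$ at lag $k$, and the long run covariance matrix may be singular. For all $\alpha>0$ and $\nu\ge0$, we find the worst-case error in both $n$ and $\log p$, up to powers of $\log n$. This gives the exact critical growth exponent of $\log p$. The exponent is the same as for independent data if and only if $\alpha\ge\max\{1/2,\min(\nu,1)\}$. For $\alpha\le1$ and $\nu\ge1/2$, we also find the critical exponent for estimating rectangle probabilities from the data by any method, and we show that a tapered blockwise multiplier bootstrap attains it. These results answer questions raised by Zhang and Cheng (2014). The proofs rest on a central limit theorem for orthogonal sums indexed by a dyadic tree.
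\end{abstract}

\section{Introduction}

Confidence bands and maximum-type tests for a $p$-dimensional mean require an approximation to the law of a normalized sum over rectangles. For independent data, Chernozhukov et al.\ \cite{cck13} showed that a Gaussian approximation remains valid when $\log p$ grows like a power of $n$. The sharp rate in that setting was found recently. Following \cite{gz}, the papers \cite{lm,cckk} reached $n^{-1/2}$ up to logarithms for arbitrary covariance matrices. For bounded or sub-exponential data, \cite{cckk} identifies the order $(\log p)^{3/2}n^{-1/2}$ up to powers of $\log n$.

Much less is known for time series. Zhang and Cheng \cite{zc} worked with the physical dependence measure of Wu \cite{wu}. Under geometric decay they allowed $\log p\le n^b$ with $b<1/11$ for Gaussian approximation, and with $b<1/15$ for the bootstrap. Zhang and Wu \cite{zw} introduced the polynomial decay condition used here. Under that condition, the best bound we know of is due to Chang, Chen and Wu \cite{ccw}. It has order $n^{-\alpha/\min\{3+9\alpha,12+6\alpha\}}$ times a power of $\log p$. Rates near $n^{-1/2}$ are available for scalar series \cite{j16,j20,j26} and for $m$-dependent vectors with nondegenerate covariance \cite{bkr}; see \cite{ss} for martingales.

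Zhang and Cheng left the sharpness of their bounds open. In their Remark 3.3 they conjectured that stronger dependence lowers the admissible dimension. They also asked which dependence structures are ``dimension free'', meaning that they admit the same dimension as independent data. Finally, they noted that no rule for the block size was known in high dimensions.

We answer these questions for the classes of Zhang and Wu, which have a decay exponent $\alpha$ and a tail exponent $\nu$. Put $a=\min\{\alpha,1/2\}$ and $\bar\alpha=\min\{\alpha,1\}$. Up to powers of $\log n$, the worst-case error of Gaussian approximation is
\[
(\log p)^{1+(\nu-\bar\alpha)_+}\Big(\frac{\log p}{n}\Big)^{a}.
\]
For $\alpha\le1$ and $\nu\ge1/2$, the minimax error in estimating rectangle probabilities is this quantity plus $(\log p)(n^{-1}\log p)^{\alpha/(2\alpha+1)}$. A multiplier bootstrap with blocks of length $(n/\log p)^{1/(2\alpha+1)}$ attains it. As an illustration, take $\alpha=\nu=1/2$. The bound of \cite{ccw} then has order $n^{-1/15}$ and requires $\log p=o(n^{2/35})$. We obtain the order $n^{-1/2}$. The critical size of $\log p$ is $n^{1/3}$ for Gaussian approximation and $n^{1/5}$ for the bootstrap.

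A reduction to independent blocks of one length loses a power of $n$. We instead expand the sum orthogonally over all dyadic intervals of time, and make the terms Gaussian from the root downwards. Each term may depend arbitrarily on the much larger sum below it. We control this dependence by a one-sided tangent inequality, which becomes applicable after a small shift of all thresholds. This argument is the main new step.

Several ingredients come from earlier work. The martingale approximation goes back to Gordin \cite{gordin}, and multiscale conditioning on innovations appears in \cite{blw,j26}. Logistic smoothing is used in \cite{cckk}, and log-concavity of the partial derivatives of Gaussian orthant probabilities in \cite{lm}. Our estimate on the ridges of a polyhedron follows Nazarov's method \cite{naz}, as developed in \cite{fklz,gz,cckk}.

Section~\ref{sec:inf} describes the model and the inference procedure. Section~\ref{sec:ga} treats Gaussian approximation, and Section~\ref{sec:boot} treats the bootstrap. The proofs are in the supplementary material, which follows Section~\ref{sec:boot}.

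\section{High Dimensional Inference}\label{sec:inf}

\subsection{The model}
Let $x_i=\mathcal G(\dots,\epsilon_{i-1},\epsilon_i)$ be a centered sequence in $\mathbb R^p$, where the $\epsilon_i$ are i.i.d. We observe $\mu+x_1,\dots,\mu+x_n$ with $\mu$ unknown. Put
\[
X=\frac1{\sqrt n}\sum_{i=1}^nx_i,\qquad \Sigma=\sum_{h\in\mathbb Z}\cov(x_0,x_h),\qquad \sigma_j^2=\Sigma_{jj}.
\]
Throughout, $n\ge3$, $\|\cdot\|_q$ applied to a random variable is its $L^q$ norm, and
\[
K=\log n,\qquad L=20\log(np).
\]
Let $x_k^*$ be $x_k$ with $\epsilon_0$ replaced by an independent copy. Set $\theta_{k,j,q}=\|x_{kj}-x_{kj}^*\|_q$ and $\Theta_{k,j,q}=\sum_{l\ge k}\theta_{l,j,q}$. Fix $\mathfrak D\ge4$. For $\alpha>0$ and $\nu\ge0$, let $\cP(\alpha,\nu)$ be the class of $p$-dimensional processes with
\begin{equation}\label{class}
\min_j\sigma_j\ge1,\qquad \max_j\Theta_{k,j,q}\le\mathfrak D\,q^\nu(k+1)^{-\alpha}\quad(k\ge0,\ q\ge2).
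\end{equation}
The second condition bounds the dependence adjusted norm of \cite{zw,ccw}. The dependence between coordinates is unrestricted.

For example, a linear process with independent sub-Gaussian innovations satisfies the second condition with $\nu=1/2$ if the rows of its lag $k$ coefficient matrix have Euclidean norm $O(k^{-1-\alpha})$. Centered products of two of its coordinates satisfy it with $\nu=1$. Such products arise in the white noise and bandedness tests of \cite{zc}.

\subsection{Uniform confidence band}\label{sec:proc}
Let the block size $m\le n$ be a power of two, and put $N=\lfloor n/m\rfloor$. Take weights $w_i$ proportional to $\min\{i,m+1-i\}$ for $1\le i\le m$, with $\sum_iw_i^2=m$. With $\bar x$ the average of the $x_i$, the block sums
\[
A_k=\frac1{\sqrt m}\sum_{i=1}^mw_i(x_{(k-1)m+i}-\bar x),\qquad 1\le k\le N,
\]
can be computed without knowing $\mu$. Truncate each coordinate of $A_k$ to $[-K^{\nu+1},K^{\nu+1}]$ and call the result $\widehat A_k$. Define
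\[
X^*=\frac1{\sqrt N}\sum_{k=1}^Ne_k\widehat A_k,
\]
where the $e_k$ are independent $N(0,1)$ variables, independent of the data. Let $c^*(\gamma)$ be the conditional $\gamma$-quantile of $\|X^*\|_\infty$. The band consists of the vectors within $c^*(\gamma)/\sqrt n$ of the sample mean in the maximum norm.

Tapering is due to Paparoditis and Politis \cite{pp}, and Remark 4.2 of \cite{zc} proposes combining it with multipliers. The truncation keeps a few extreme blocks from inflating the bootstrap variance of some coordinate.

\section{Gaussian Approximation Theory}\label{sec:ga}

Write $d(U,U')$ for the supremum of $|P(U\in A)-P(U'\in A)|$ over closed rectangles $A$. Write $d_0$ for the same supremum over the orthants $\{y:y\le z\}$. Let $Y\sim N(0,\cov X)$ and $Z\sim N(0,\Sigma)$, and set
\[
\rho_n=\max\{d(X,Y),d(X,Z)\}.
\]
This dominates the Kolmogorov distance between $T_X=\max_jX_j$ and $T_Y=\max_jY_j$ studied in \cite{zc}.

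\subsection{General framework: dyadic trees}
For $I\subset\mathbb Z$, let $\cF_I=\sigma(\epsilon_i:i\in I)$. A dyadic interval is a set of integers $I=(km,(k+1)m]\subseteq(0,n]$, where $m$ is a power of two and $k\ge0$. We call $I$ \emph{regular} if $k\ge\Lambda:=\lceil C_1KL\rceil$, where $C_1$ is a large universal constant. Both halves of a regular interval are regular.

\begin{proposition}\label{prop}
Let $\Sigma$ be a nonsingular correlation matrix, $Z\sim N(0,\Sigma)$, and $b\ge n^{-1/2}$. For each regular $I$, let $R_I$ be a centered $\cF_I$-measurable vector, and put $T_I=\sum_{J\subseteq I}R_J$. Assume that
\begin{enumerate}
\item[(i)] $\cov(R_I,R_J)=0$ for $I\ne J$;
\item[(ii)] $\|R_{I,j}\|_q\le bq$ for all $j$ and all $q\ge2$;
\item[(iii)] $\cov T_I\preceq|I|\Sigma/n$.
\end{enumerate}
Let $G_I\sim N(0,|I|\Sigma/n-\cov T_I)$, with $Z$, the $G_I$ and the innovations independent. Then for $\Lambda\le s\le n$ and every partition $\cJ$ of $(s,n]$ into regular intervals,
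\begin{equation}\label{hybrid}
H=\sqrt{s/n}\,Z+\sum_{I\in\cJ}(T_I+G_I)
\end{equation}
satisfies $d_0(H,Z)\le CK^4L^{3/2}b$, where $C$ is universal.
\end{proposition}

Up to powers of $\log n$, this is the bound for independent summands of size $b$, although $R_I$ may be a function of all the terms below it.

\subsection{Weakly dependent time series}
Put $\Theta_{k,q}=\max_j\Theta_{k,j,q}/\sigma_j$, and define
\[
\omega(m,q)=\sum_{0\le k\le m\wedge q}\Theta_{k,q}+\Big(q\sum_{q<k\le m}\Theta_{k,q}^2\Big)^{1/2},\qquad
\delta_n=\sup_{2\le q\le L}\frac{L}{q\sqrt n}\,\omega\Big(\frac{nq}L,q\Big).
\]
The quantity $\omega(m,q)$ bounds the $L^q$ size of the interaction between two adjacent blocks of length $m$.

\begin{theorem}\label{thm:gen}
If $\sigma_j>0$ and $\Theta_{0,j,L}<\infty$ for all $j$, then $\rho_n\le CK^4\sqrt L\,\delta_n$, where $C$ is universal.
\end{theorem}

\subsection{Dependence and dimensionality}
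Recall that $a=\min\{\alpha,1/2\}$ and $\bar\alpha=\min\{\alpha,1\}$. Define
\[
r_n=L^{1+(\nu-\bar\alpha)_+}(L/n)^a.
\]
In the remaining theorems, $C,c>0$ and $n_0$ depend only on $\alpha,\nu,\mathfrak D$, and $C_0$ is universal.

\begin{theorem}\label{thm:ga}
Let $\alpha>0$ and $\nu\ge0$.
\begin{enumerate}
\item[(i)] Every process in $\cP(\alpha,\nu)$ satisfies $\rho_n\le CK^5r_n$.
\item[(ii)] If $n\ge n_0$ and $p\ge n^{C_0}$, some process in $\cP(\alpha,\nu)$ satisfies
\[
\sup_t|P(T_X\le t)-P(T_Y\le t)|\ge c\min\{1,r_n/K\}.
\]
For $\alpha>1$, this process can be taken to be i.i.d.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:ga}
Suppose $\log p\asymp n^b$ with $b>0$, and put
\[
\kappa_G=\frac{a}{1+a+(\nu-\bar\alpha)_+}.
\]
Then $\sup_{\cP(\alpha,\nu)}\rho_n$ tends to zero if $b<\kappa_G$, and it stays away from zero if $b>\kappa_G$. For the i.i.d.\ members of the class, the critical exponent is $1/\{3+2(\nu-1)_+\}$. The two exponents coincide if and only if $\alpha\ge\max\{1/2,\min(\nu,1)\}$.
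\end{corollary}

\begin{remark}
This proves the conjectured trade-off in the worst-case sense and identifies the dimension free classes. Sub-Gaussian series ($\nu=1/2$) are dimension free exactly when $\alpha\ge1/2$. Sub-exponential series ($\nu=1$) are dimension free exactly when $\alpha\ge1$. For sub-exponential series with $1/2\le\alpha<1$, the error still has order $n^{-1/2}$ in the sample size, but the admissible dimension is smaller than under independence.
\end{remark}

\section{Bootstrap Inference}\label{sec:boot}

\subsection{Tapered blockwise multiplier bootstrap}
We first give a Gaussian comparison bound. Theorem 2.2 of \cite{lm} treats a purely relative discrepancy between covariance matrices. We need to allow an additive discrepancy as well. Let $\mathcal V$ consist of the coordinate vectors of $\mathbb R^p$ and their pairwise sums and differences.

\begin{lemma}\label{lem:comp}
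Let $\Sigma^0$ be a correlation matrix, $\Sigma^1$ a covariance matrix, and $\varepsilon\ge1/n$. Suppose
\[
|u'(\Sigma^1-\Sigma^0)u|\le\varepsilon\,u'\Sigma^0u+\varepsilon^2\qquad(u\in\mathcal V).
\]
Then $d(N(0,\Sigma^1),N(0,\Sigma^0))\le C\varepsilon L$, where $C$ is universal.
\end{lemma}

For the procedure of Section~\ref{sec:proc}, let $\rho_n^*$ be the supremum over rectangles $A$ of $|P(X^*\in A\mid\text{data})-P(X\in A)|$. Put
\[
s_n=L(L/n)^{\alpha/(2\alpha+1)}.
\]

\begin{theorem}\label{thm:boot}
Let $0<\alpha\le1$ and $\nu\ge0$, and set
\[
\varepsilon_n=CK^C\{r_n+Lm^{-\alpha}+L(Lm/n)^{1/2}\}.
\]
Every process in $\cP(\alpha,\nu)$ satisfies
\[
P(\rho_n^*>\varepsilon_n)\le\varepsilon_n,\qquad
\sup_{0<\gamma<1}|P\{\|X\|_\infty\le c^*(\gamma)\}-\gamma|\le4\varepsilon_n.
\]
If $m\asymp(n/L)^{1/(2\alpha+1)}$, then $\varepsilon_n$ is of order $K^C(r_n+s_n)$.
\end{theorem}

\subsection{Optimality}
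An estimator $\widehat P$ is any data-dependent assignment of numbers to rectangles. It need not be Gaussian or based on resampling.

\begin{theorem}\label{thm:low}
Let $\alpha>0$, $\nu\ge1/2$, $n\ge n_0$ and $p\ge n^{C_0}$. Then
\[
\inf_{\widehat P}\ \sup_{\mu,\ \cP(\alpha,\nu)}\E\sup_A|\widehat P(A)-P(X\in A)|\ge c\min\{1,r_n/K+s_n\}.
\]
\end{theorem}

\begin{corollary}\label{cor:boot}
Let $0<\alpha\le1$, $\nu\ge1/2$ and $\log p\asymp n^b$. Put
\[
\kappa_B=\min\Big\{\kappa_G,\frac{\alpha}{1+3\alpha}\Big\}.
\]
If $b<\kappa_B$, the bootstrap with $m\asymp(n/L)^{1/(2\alpha+1)}$ is consistent over rectangles, uniformly in $\cP(\alpha,\nu)$. If $b>\kappa_B$, no estimator has this property.
\end{corollary}

For sub-Gaussian series the critical exponents are as follows.
\begin{center}
\begin{tabular}{lccc}
\hline
 & $0<\alpha\le1/6$ & $1/6\le\alpha\le1/2$ & $1/2\le\alpha\le1$\\
\hline
$\kappa_G$ & $2\alpha/3$ & $2\alpha/3$ & $1/3$\\
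$\kappa_B$ & $2\alpha/3$ & $\alpha/(1+3\alpha)$ & $\alpha/(1+3\alpha)$\\
\hline
\end{tabular}
\end{center}
In the last two columns there is a range of dimensions in which $X$ is approximately Gaussian but its law cannot be learned from the data.

\begin{remark}
For $\alpha>1$ and $\nu\ge1/2$, our results place the bootstrap exponent between $\min\{\kappa_G,1/4\}$ and $\min\{\kappa_G,\alpha/(1+3\alpha)\}$. These agree when $\nu\ge3/2$, and we leave the other cases open. Theorem~\ref{thm:low} concerns all rectangle probabilities at once, and it does not give a lower bound for the coverage error of a single band. The tuning of the bootstrap uses $\alpha$ and $\nu$. We have not optimized the powers of $\log n$.
\end{remark}

\bigskip
\begin{center}\Large\bf Supplementary Material\end{center}
\setcounter{subsection}{0}\setcounter{equation}{0}\setcounter{lemma}{0}
\renewcommand{\thesubsection}{S.\arabic{subsection}}
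\renewcommand{\theequation}{S.\arabic{equation}}
\renewcommand{\thelemma}{S.\arabic{lemma}}

Constants may change from line to line. The upper bounds are trivial for bounded $n$, so we take $n$ large. Replacing a vector $U$ by $(U',-U')'$ turns rectangles into orthants and doubles $p$. This is harmless because the arguments for orthants use only $L\ge10\log(np)$. We use three known inequalities.

\smallskip\noindent
\textbf{Anti-concentration} \cite{naz}. If $Z$ is a centered Gaussian vector with all variances at least one, then $P(Z\le z+h\one)-P(Z\le z)\le h(\sqrt{2\log p}+2)$. Consequently, if $P(\|U-\widetilde U\|_\infty>h)\le\varepsilon$, then
\begin{equation}\label{pert}
d(U,Z)\le d(\widetilde U,Z)+Ch\sqrt L+\varepsilon,
\end{equation}
and the same holds for $d_0$. A perturbation whose coordinates have $L^L$ norm at most $h$ therefore costs $Ch\sqrt L+pe^{-L}$. A centered Gaussian perturbation with standard deviations at most $h$ costs $ChL+pe^{-L}$. In particular, if $\max_j\|U_j-\widetilde U_j\|_2\le h$, then the centered Gaussian vectors with the second moments of $U$ and $\widetilde U$ can be coupled so that they differ by such a perturbation.

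\smallskip\noindent
\textbf{Martingales} \cite{rio}. For $q\ge2$ and martingale differences $d_i$ in either time direction,
\begin{equation}\label{rio}
\Big\|\sum_id_i\Big\|_q^2\le q\sum_i\|d_i\|_q^2.
\end{equation}

\noindent
\textbf{Independent sums} \cite[Theorem 2 and Corollary 2, with symmetrization]{lat}. For independent centered variables $\xi_1,\dots,\xi_N$,
\begin{equation}\label{lat}
\Big\|\sum_i\xi_i\Big\|_L\le C\sup_{2\vee(L/N)\le q\le L}\frac Lq\Big(\frac NL\Big)^{1/q}\max_i\|\xi_i\|_q.
\end{equation}

\subsection{Proofs of the main results in Section \ref{sec:ga}}

Let $\Sigma=(\sigma_{jk})$ be a nonsingular correlation matrix and $Z\sim N(0,\Sigma)$. For $\beta>0$, put $f(z)=(1+\sum_je^{-\beta z_j})^{-1}$. This is the distribution function of $\zeta$, where $\zeta_j=(\mathfrak g_j-\mathfrak g_0)/\beta$ and the $\mathfrak g_j$ are i.i.d.\ standard Gumbel variables. Each $\beta\zeta_j$ is standard logistic, so $P(\|\zeta\|_\infty>L/\beta)\le2pe^{-L}$. For $t>0$, define
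\[
F_t(z)=\E f(z+\sqrt tZ),\quad v_j=\partial_jF_t,\quad g_j=\nabla\log v_j,\quad \lambda_j=\log(\beta/v_j),\quad V_t=\sum_jv_j.
\]

\begin{lemma}\label{lem:smooth}
Each $v_j$ is log-concave, and $0<v_j\le V_t\le\beta$. Moreover $\sum_k|g_{jk}|\le3\beta$ and $t\,g_j'\Sigma g_j\le2\lambda_j$.
\end{lemma}

\begin{proof}
The function $\partial_jf=\beta e^{-\beta z_j}f^2$ is log-concave, and the gradient of its logarithm has $\ell^1$ norm at most $3\beta$. Also $\sum_j\partial_jf=\beta f(1-f)$. Gaussian convolution preserves these bounds, and it preserves log-concavity by Pr\'ekopa's theorem.

Write $Z=\Sigma^{1/2}\xi$ with $\xi$ standard normal. Tilt the law of $\xi$ by the density $\partial_jf(z+\sqrt tZ)/v_j(z)$, which is at most $e^{\lambda_j}$. By Gaussian integration by parts, the tilted mean of $\xi$ is $y=\sqrt t\,\Sigma^{1/2}g_j$. Jensen's inequality gives $|y|^2\le\log(e^{\lambda_j}\E e^{y'\xi})=\lambda_j+|y|^2/2$.
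\end{proof}

\begin{lemma}\label{lem:ridge}
(i) We have $\partial_j\partial_kF_1\ge0$ for $j\ne k$, and $\sum_{j<k}(1-|\sigma_{jk}|)\partial_j\partial_kF_1\le CL$.

(ii) For every random vector $\Xi$, every $z$, and $1/n\le t\le t'\le1$,
\[
\E(V_t-V_{t'})(z+\Xi)\le CL\,\frac{t'-t}t\Big\{1+\sup_{t\le s\le t'}\sup_y\E V_s(y+\Xi)\Big\}.
\]
\end{lemma}

\begin{proof}
Let $\Psi(y)=P(Z\le y)$. For $j\ne k$, put $\vartheta_{jk}=\arccos\sigma_{jk}$ and
\[
Q_{jk}=\frac{(y_j+y_k)^2}{2(1+\sigma_{jk})}+\frac{(y_j-y_k)^2}{2(1-\sigma_{jk})},\qquad
\gamma_{jk}=\frac{e^{-Q_{jk}/2}}{2\pi}P(Z\le y\mid Z_j=y_j,Z_k=y_k).
\]
Then $\partial_j\partial_k\Psi=\gamma_{jk}/\sin\vartheta_{jk}$. We claim that
\begin{equation}\label{tube}
\sum_{j<k}\vartheta_{jk}\big(1+\sqrt{Q_{jk}/L}\big)\gamma_{jk}\le CL\{\Psi(y+L^{-1/2}\one)-\Psi(y)\}+Cp^2e^{-L}.
\end{equation}
The pairs with $Q_{jk}>4L$ contribute at most the last term.

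For the other pairs, write $Z_j=a_j'\xi$ with linearly independent unit vectors $a_j$ and $\xi$ standard normal. Let $\mathcal K=\{w:a_l'w\le y_l\text{ for all }l\}$. Consider the set of points $w+h$, where $w\in\mathcal K$ has constraints $j$ and $k$ active, and $h$ lies in the open cone spanned by $a_j,a_k$ with $|h|\le L^{-1/2}$. The nearest point of $\mathcal K$ to $w+h$ is $w$, and $h$ determines the pair $\{j,k\}$. So these sets are disjoint for different pairs. They lie outside $\mathcal K$ and inside the polyhedron with thresholds $y+L^{-1/2}\one$.

The projection of $w$ on the plane spanned by $a_j,a_k$ is a fixed point of squared norm $Q_{jk}$. The vector $h$ ranges over a sector of area $\vartheta_{jk}/(2L)$. Hence the set has Gaussian measure at least
\[
\gamma_{jk}\frac{\vartheta_{jk}}{2L}\exp\Big(-\sqrt{Q_{jk}/L}-\frac1{2L}\Big)\ge\frac{c\,\vartheta_{jk}\gamma_{jk}}L.
\]
This proves \eqref{tube}. Part (i) follows, since $1-|\sigma_{jk}|\le\vartheta_{jk}\sin\vartheta_{jk}$ and $F_1(z)=\E\Psi(z-\zeta)$.

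For (ii), let $V^0=\sum_j\partial_j\Psi$. Differentiating the Gaussian density gives $\sum_k\sigma_{jk}\partial_k\partial_j\Psi=-y_j\partial_j\Psi$. Eliminating $\partial_j^2\Psi$ by this identity, we find
\[
y'\nabla V^0=-\sum_jy_j^2\partial_j\Psi+\sum_{j<k}(1-\sigma_{jk})(y_j+y_k)\partial_j\partial_k\Psi\le\sum_{j<k}\vartheta_{jk}\sqrt{Q_{jk}}\,\gamma_{jk}.
\]
Here we used $|y_j+y_k|\le\{2(1+\sigma_{jk})Q_{jk}\}^{1/2}$ and $\{2(1-\sigma_{jk})\}^{1/2}\le\vartheta_{jk}$. By \eqref{tube},
\[
y'\nabla V^0(y)\le CL\int_0^1V^0(y+uL^{-1/2}\one)\,du+C\sqrt L\,p^2e^{-L}.
\]
Now $V_t(z)=t^{-1/2}\E V^0((z-\zeta)/\sqrt t)$. For $t\ge1/n$ it follows that
\[
-\partial_tV_t(z)\le\frac{CL}t\Big\{V_t(z)+\int_0^1V_t(z+u\sqrt{t/L}\,\one)\,du+1\Big\}.
\]
Integrate in $t$ and average over $\Xi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
We may assume $bL^{3/2}\le1$. Take $\beta=1/(C_2bK^2)$ and $b'=C_2bK$, with $C_2$ large. Put $U_I=T_I+G_I$.

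Fix a regular interval $I=(s,s+m]$, and set
\[
t=s/n,\qquad\tau=m/n,\qquad\varsigma=24K\tau/t.
\]
Since $\tau/t\le1/\Lambda$, we have $1/n\le\varsigma\le1/L$ when $C_1\ge24$. Let $\Gamma=\cov R_I$, and let $R_I^G\sim N(0,\Gamma)$ be independent of everything else. Put $T=U_I-R_I$. In Steps 1 and 2, $R$ is either $R_I$ or $R_I^G$. In both cases $R$ is uncorrelated with $T$, and $\cov(T+R)=\tau\Sigma$.

\emph{Step 1: exponential moments.} Fix $j$, a point $y$, and $u\in[0,1]$. Let $\phi=g_j(y)'(T+uR)$ and $\lambda=\lambda_j(y)$. By Lemma~\ref{lem:smooth}, $\var\phi\le2\lambda\tau/t$. We claim that
\begin{equation}\label{mgf}
\log\E e^{\varkappa\phi}\le\varsigma\lambda+n^{-9}\qquad(|\varkappa|\le2).
\end{equation}
Split $\phi$ into $K'\le3K$ uncorrelated groups. One comes from $G_I$, one from $uR$, and one from the $R_J$ of each length $|J|<m$. Each group is either Gaussian or a sum of at most $n$ independent centered variables with $L^q$ norms at most $3\beta bq$.

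Suppose $\xi$ is centered and $\|\xi\|_q\le\varepsilon q$ for all $q\ge2$. Then $\E e^{|\xi|/(2e\varepsilon)}\le2$. Since $e^\xi\le1+\xi+\xi^2+e^\xi\one\{\xi>1\}$, we get $\E e^\xi\le1+\E\xi^2+n^{-10}$ when $\varepsilon\le c/K$. This applies to each summand multiplied by $\varkappa K'$, because $6K'\beta b\le18/(C_2K)$. H\"older's inequality over the groups gives $\log\E e^{\varkappa\phi}\le\varkappa^2K'\var\phi+n^{-9}$, which proves \eqref{mgf}.

\emph{Step 2: one-sided expansions.} Write $\mathcal L_W(z)=\E F_t(z+W)-F_t(z)$. With $y=z+ub'\one$, the fundamental theorem of calculus gives
\begin{equation}\label{ftc}
\mathcal L_{T+R}(z+b'\one)-\mathcal L_T(z)=\int_0^1\sum_j\E\{(R_j+b')v_j(y+T+uR)-b'v_j(y)\}\,du.
\end{equation}
Log-concavity gives $0\le v_j(y+T+uR)\le v_j(y)e^\phi$. Since $\E\phi=\E R_j=0$, the $j$th expectation is at most
\[
v_j(y)\big[\E R_j\phi+\E(R_j+b')(e^\phi-1-\phi)+\E(R_j+b')_-e^\phi\big].
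\]
The first term in brackets equals $u(\Gamma g_j)_j$, because $R$ and $T$ are uncorrelated.

For the other two terms, note that $e^\phi-1-\phi\ge0$. The event $|R_j|\le b'$ therefore contributes at most $2b'(\E e^\phi-1)$. On its complement we use Cauchy--Schwarz, \eqref{mgf}, and the bound $\|(|R_j|+b')\one\{|R_j|>b'\}\|_2\le b'n^{-9}$, which follows from (ii). Together the two terms are at most $Cb'\varsigma(1+\lambda_j)e^{\varsigma\lambda_j}$.

Treating $\lambda_j\le L$ and $\lambda_j>L$ separately, we obtain
\begin{equation}\label{sumv}
\sum_jv_j(1+\lambda_j)e^{\varsigma\lambda_j}\le CLV_t+Cp\beta e^{-L/2}\le CL(V_t+1).
\end{equation}
Put $\mathfrak e(z)=Cb'\varsigma L\{V_t(z)+1\}$. Since $\sum_jv_j(\Gamma g_j)_j=\langle\nabla^2F_t,\Gamma\rangle$, we have shown that
\begin{equation}\label{up}
\mathcal L_{T+R}(z+b'\one)-\mathcal L_T(z)\le\int_0^1\{u\langle\nabla^2F_t,\Gamma\rangle+\mathfrak e\}(z+ub'\one)\,du.
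\end{equation}
Now replace $b'$ by $-b'$ in \eqref{ftc}. The factor $R_j-b'$ is nonpositive on $|R_j|\le b'$, so the same tangent inequality gives a lower bound:
\begin{equation}\label{down}
\mathcal L_{T+R}(z-b'\one)-\mathcal L_T(z)\ge\int_0^1\{u\langle\nabla^2F_t,\Gamma\rangle-\mathfrak e\}(z-ub'\one)\,du.
\end{equation}
By log-concavity, the derivative of $\langle\nabla^2F_t,\Gamma\rangle$ in the direction $\one$ satisfies
\begin{equation}\label{hess}
\sum_j\langle\nabla^2v_j,\Gamma\rangle\le\sum_jv_jg_j'\Gamma g_j\le\frac{2\tau}t\sum_jv_j\lambda_j\le\mathfrak e/b'.
\end{equation}

\emph{Step 3: replacing $R_I$.} Let $\rho$ be the largest value of $d_0(-H,Z)$ over all vectors $H$ of the form \eqref{hybrid}. Fix $h>0$, and let $\upsilon$ be an independent uniform variable on $[-1/2,1/2]$. For a partition $\cJ$ of $(s+m,n]$ into regular intervals, put $\Xi=\sum_{J\in\cJ}U_J+h\upsilon\one$. This vector is independent of $(T,R_I,R_I^G)$. Define
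\[
\Delta_W(z)=\E F_t(z+\Xi+W)-\E F_{t+\tau}(z+\Xi),\qquad
\mathcal A=1+\sup_{t\le t'\le t+\tau}\sup_z\E V_{t'}(z+\Xi).
\]
Let $(R,\widetilde R)$ be $(R_I,R_I^G)$ in either order. Use \eqref{up} for $R$, \eqref{down} for $\widetilde R$, and \eqref{hess} for the difference of the two Hessian terms. Averaging over $\Xi$ gives
\[
\Delta_{T+R}(z+b'\one)-\Delta_{T+\widetilde R}(z-b'\one)\le Cb'\varsigma L\mathcal A+\int_{-b'}^{b'}\E(V_t-V_{t+\tau})(z+u\one+\Xi)\,du.
\]
By Lemma~\ref{lem:ridge}(ii), the integral is also at most $Cb'\varsigma L\mathcal A$. The shifts disappear when we take suprema over $z$. Using both orders, we obtain
\begin{equation}\label{swap}
\sup_z|\Delta_{U_I}(z)|\le\sup_z|\Delta_{T+R_I^G}(z)|+CbK^2L(\tau/t)\mathcal A.
\end{equation}

Next we bound $\mathcal A$. The vector $H=\sqrt{t+\tau}\,Z+\sum_{J\in\cJ}U_J$ has the form \eqref{hybrid}. Integrating out $\upsilon$ gives
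\[
\E V_{t+\tau}(z+\Xi)=\frac{P(\zeta-H\le z+h\one/2)-P(\zeta-H\le z-h\one/2)}h\le C\sqrt L+\frac{2\rho}h.
\]
Lemma~\ref{lem:ridge}(ii) then gives $\mathcal A\le C\sqrt L+2\rho/h+CL\mathcal A/\Lambda$. Since $\mathcal A\le1+\beta$ is finite and $C_1$ is large, $\mathcal A\le C(\sqrt L+\rho/h)$.

\emph{Step 4: recursion.} Let $\mathcal D(I)$ be the supremum of $|\Delta_{U_I}(z)|$ over $z$ and $\cJ$. If $|I|=1$, then $T+R_I^G\sim N(0,\tau\Sigma)$, so $\Delta_{T+R_I^G}=0$. Otherwise $T+R_I^G$ has the law of $U_{I_-}+U_{I_+}$, where $I_-$ and $I_+$ are the left and right halves of $I$. Inserting the term $\E F_{t+\tau/2}(z+\Xi+U_{I_+})$ shows that $|\Delta_{T+R_I^G}|\le\mathcal D(I_-)+\mathcal D(I_+)$.

For $I=(km,(k+1)m]$ we have $\tau/t=1/k$. The sum of $\tau/t$ over all regular intervals is therefore at most $CK^2$. Iterate \eqref{swap}, and telescope from left to right over the partition that defines $H$. This gives, for every $H$ of the form \eqref{hybrid},
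\[
d_0(\zeta-h\upsilon\one-H,\ \zeta-h\upsilon\one+Z)\le C_3bK^4L(\sqrt L+\rho/h).
\]
Removing the smoothing by \eqref{pert}, we get
\[
\rho\le C_3bK^4L(\sqrt L+\rho/h)+C\sqrt L(L/\beta+h)+4pe^{-L}.
\]
The choice $h=2C_3bK^4L$ gives $\rho\le CK^4L^{3/2}b$. Apply this to the vectors $-R_I$ to finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Rescale so that $\sigma_j=1$, and pass to orthants. Put $b=\delta_n/L$, so that
\begin{equation}\label{om}
\omega(m,q)\le\sqrt n\,bq\qquad(2\le q\le L,\ m\le nq/L).
\end{equation}
Let $\cQ_i=\E(\cdot\mid\cF_{[i,\infty)})-\E(\cdot\mid\cF_{(i,\infty)})$. The vector $\cQ_ix_{i+k}$ is $\cF_{[i,i+k]}$-measurable, and $\|\cQ_ix_{i+k,j}\|_q\le\theta_{k,j,q}$ by Jensen's inequality. The vectors $D_i=\sum_{k\ge0}\cQ_ix_{i+k}$ are stationary reverse martingale differences with covariance $\Sigma$.

In particular $\Theta_{0,2}\ge1$, so $b\ge1/(2\sqrt n)$. We may assume $bL^{3/2}\le1$, and hence $L^3\le4n$.

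We use the following consequence of \eqref{rio}. If $d_1,\dots,d_m$ are martingale differences in either direction and $\|d_k\|_q\le C\Theta_{k,q}$, then $\|\sum_kd_k\|_q\le C\omega(m,q)$. Indeed, the terms with $k\le q$ can be bounded by the triangle inequality and the rest by \eqref{rio}.

\emph{Step 1: martingale approximation.} Let $S=n^{-1/2}\sum_{i=1}^nD_i$. Then
\[
\sqrt n(X-S)=\sum_{i\le0}\sum_{t=1}^n\cQ_ix_t-\sum_{i=1}^n\sum_{t>n}\cQ_ix_t.
\]
In each coordinate, the ranges $1\le i\le n$ and $-n<i\le0$ have $L^q$ norm at most $\omega(n,q)$. The terms with $i\le-n$ have norms at most $\Theta_{n+1,q}$, and their norms sum to at most $n\Theta_{n+1,q}$. By \eqref{rio}, they contribute at most $\sqrt{qn}\,\Theta_{n+1,q}\le C\omega(n,q)$ for $q\le L$. Thus $\|X_j-S_j\|_L\le CbL$.

Since $\Theta_{k,2}$ decreases in $k$, we also have
\[
\|X_j-S_j\|_2^2\le\frac Cn\sum_{k\le n}\Theta_{k,2}^2\le\frac{CL}n\,\omega(2n/L,2)^2\le CLb^2.
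\]
So $d(Y,Z)\le CbL^{3/2}$, and it suffices to bound $d_0(X,Z)$.

\emph{Step 2: the dyadic expansion.} For dyadic $I$, put $T_I=n^{-1/2}\sum_{i\in I}\E(D_i\mid\cF_I)$. Then $\cov T_I\preceq|I|\Sigma/n$, and $\E(T_I\mid\cF_J)=T_J$ for dyadic $J\subseteq I$. If $t$ is the right endpoint of $I$, then
\begin{equation}\label{cut}
\|D_{ij}-\E(D_{ij}\mid\cF_I)\|_q\le2\Theta_{t+1-i,q}\qquad(i\in I).
\end{equation}
Set $R_I=T_I$ if $|I|=1$. Otherwise set
\[
R_I=T_I-T_{I_-}-T_{I_+}=n^{-1/2}\sum_{i\in I_-}\{\E(D_i\mid\cF_I)-\E(D_i\mid\cF_{I_-})\}.
\]
The conditional mean of $R_I$ given either half of $I$ is zero, so the $R_I$ are uncorrelated. By \eqref{cut},
\begin{equation}\label{R}
\|R_{I,j}\|_q\le Cn^{-1/2}\omega(|I|,q).
\end{equation}
The set $(0,n]$ is the union of at most $CK$ maximal dyadic intervals. Applying \eqref{cut} to each of them gives $\|S_j-\sum_IR_{I,j}\|_L\le CKbL$.

For a given length $m$, there are $N\le\min\{\Lambda,n/m\}$ intervals that are not regular, and their $R_I$ are independent. In \eqref{lat} we then have $q\ge Lm/n$ and $(N/L)^{1/q}\le C\sqrt K$. By \eqref{om} and \eqref{R}, the sum of these $R_{I,j}$ has $L^L$ norm at most $C\sqrt KbL$.

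Let $\cJ$ be the family of maximal regular intervals. It partitions $(\Lambda,n]$ and has at most $\Lambda+1$ members of each length. We have shown that
\begin{equation}\label{red}
\Big\|X_j-\sum_{I\in\cJ}T_{I,j}\Big\|_L\le CK^{3/2}bL.
\end{equation}

\emph{Step 3: truncation.} A regular interval has $|I|\le n/L$, so $\|R_{I,j}\|_q\le C_4bq$ for $2\le q\le L$. Truncate $R_{I,j}$ at $\pm e^2C_4bL$. This changes it by at most $Ce^{-L}$ in $L^2$. Then apply the orthogonal projection
\[
\E(\cdot\mid\cF_I)-\E(\cdot\mid\cF_{I_-})-\E(\cdot\mid\cF_{I_+})+\E,
\]
or simply center if $|I|=1$. This projection fixes $R_I$ and has norm at most 4 on every $L^q$.

The resulting vectors $\widetilde R_I$ satisfy conditions (i) and (ii) of Proposition~\ref{prop}, with $Cb$ in place of $b$. Their sums satisfy $\|\widetilde T_{I,j}-T_{I,j}\|_2\le Cne^{-L}$. Hence $\cov\widetilde T_I$ and $\cov T_I$ differ by at most $Cpne^{-L}\le n^{-3}$ in operator norm. So (iii) holds for the nonsingular matrix $\Sigma+n^{-2}\mathrm{Id}$. After a common rescaling, Proposition~\ref{prop} applies with $s=\Lambda$ and the partition $\cJ$.

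By \eqref{cut} and \eqref{om}, each $G_{I,j}$ has variance at most $Cb^2$. The Gaussian vector $H-\sum_{\cJ}\widetilde T_I$ therefore has variances at most $C\Lambda Kb^2\le CK^2Lb^2$. Removing it costs $CKbL^{3/2}$. By Chebyshev's inequality and \eqref{pert}, undoing the truncation and removing $n^{-2}\mathrm{Id}$ cost $CL/n$. Together with \eqref{red}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ga}(i)]
We may assume $L\le n$. For $1\le m\le n$, condition \eqref{class} gives
\begin{equation}\label{ompoly}
\omega(m,q)\le
\begin{cases}
Cq^{\nu+1/2}m^{1/2-\alpha},&\alpha<1/2,\\
CKq^{\nu+1-\bar\alpha},&\alpha\ge1/2.
\end{cases}
\end{equation}
In both cases $Lq^{-1}n^{-1/2}\omega(nq/L,q)\le CK\sqrt L\,(L/n)^aq^{\nu-\bar\alpha}$. Thus $\sqrt L\,\delta_n\le CKr_n$, and Theorem~\ref{thm:gen} applies.
\end{proof}

For the lower bounds, write $l=\log p$, so that $l\asymp L$. We may assume $l\le\sqrt n$. Indeed, $r_n/K$ and $s_n$ already tend to infinity at $l=\sqrt n$, and coordinates can be repeated.

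\begin{lemma}\label{lem:eta}
Let $n\ge n_0$ and $C_0K\le l\le\sqrt n$. There exist a scalar causal process $\eta_i\ge0$ and a number $\delta\ge cr_n/(K\sqrt l)$ such that:
\begin{enumerate}
\item[(a)] its dependence measures satisfy $\Theta_{k,q}(\eta)\le q^\nu(k+1)^{-\alpha}$ and $\Theta_{0,2}(\eta)\le n^{-2}$;
\item[(b)] $P(\eta_1=\dots=\eta_n=0)\ge1/2$;
\item[(c)] $P\{n^{-1/2}\sum_{i\le n}(\eta_i-\E\eta_i)\ge\delta\}\ge p^{-1/4}$.
\end{enumerate}
For $\alpha>1$, the process is i.i.d.
\end{lemma}

\begin{proof}
Let $c_0$ be a small universal constant and $C_0=24/c_0$. Take $v=c_0l/2$ if $\nu>\bar\alpha$, and $v=12K$ otherwise. Put $N=\lfloor c_0l/v\rfloor\ge2$. We use the inequality $v^\nu e^{-v/(2q)}\le Cq^\nu$. In both constructions below, $\E\eta_i\le n^{-2}$, so centering is negligible.

Suppose $\alpha>1$. Let the $\eta_i$ be i.i.d., equal to $cv^\nu$ with probability $e^{-v}$ and to zero otherwise. Then (a) and (b) hold if $c$ is small. The first $N$ values are all nonzero with probability $e^{-Nv}\ge p^{-1/4}$. This gives (c) with $\delta\asymp lv^{\nu-1}/\sqrt n$.

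Suppose $\alpha\le1$. Take $m=\lfloor n/N\rfloor$ if $\alpha<1/2$, and $m=\lceil64v\rceil$ otherwise. Then $64v\le m\le n/N$. With Rademacher innovations, define
\[
y_i=m^{-1/2}\sum_{k=0}^{m-1}\epsilon_{i-k},\qquad \eta_i=c\,m^{-\alpha-1/2}v^\nu(y_i-\sqrt v)_+.
\]
Hoeffding's inequality gives $P(y_i>\sqrt v)\le e^{-v/2}$, which proves (b). It also gives $\theta_{k,q}\le2c\,m^{-\alpha-1}v^\nu(2e^{-v/2})^{1/q}$ for $k<m$. As $\theta_{k,q}=0$ for $k\ge m$, (a) follows for small $c$.

Put $n'=Nm-m+1\ge Nm/2$. The sum $\sum_{i\le Nm}y_i$ equals $\sqrt m\sum_{i=1}^{n'}\epsilon_i$ plus an independent symmetric variable. We use the binomial lower bound $P(\sum_{i=1}^{n'}\epsilon_i\ge u)\ge c'e^{-C'u^2/n'}$, valid for $0\le u\le n'/2$ with universal $c',C'$. Taking $u=2N\sqrt{mv}$ shows that $\sum_{i\le Nm}y_i\ge2Nm\sqrt v$ with probability at least $(c'/2)e^{-8C'Nv}\ge p^{-1/4}$. On this event, $\sum_{i\le n}(y_i-\sqrt v)_+\ge Nm\sqrt v$. So (c) holds with $\delta\asymp lv^{\nu-1/2}m^{1/2-\alpha}/\sqrt n$.

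In every case $\delta\sqrt l\asymp l(l/n)^av^{\nu-\bar\alpha}\ge cr_n/K$.
\end{proof}

Let $p_1=\lfloor\sqrt p\rfloor$. Let $M_0$ be the maximum of $p_1$ independent standard normal variables, with median $z_0\asymp\sqrt l$. With $\Phi$ the standard normal distribution function, we have $-\Phi\log\Phi\le1-\Phi$. So the derivative of $\log(-\log\Phi(y))$ is at most $-y$ for $y\ge0$. It follows that
\begin{equation}\label{gmax}
P(M_0\le z_0-h)\le\tfrac12-c\min\{1,h\sqrt l\}\qquad(h\ge0).
\end{equation}
In the constructions below, coordinates are indexed by $(j,k)\in\{1,\dots,p_1\}^2$. Any remaining coordinates are repetitions.

\begin{proof}[Proof of Theorem \ref{thm:ga}(ii)]
Take independent Rademacher variables $\xi_{ij}$ and, independently, i.i.d.\ copies $\eta^{jk}$ of the process in Lemma~\ref{lem:eta}. Put
\[
x_{i,(j,k)}=\xi_{ij}+\eta_i^{jk}-\E\eta_i^{jk}.
\]
This process lies in $\cP(\alpha,\nu)$. So does the process obtained by deleting $\eta$.

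Let $M_\xi=\max_jn^{-1/2}\sum_i\xi_{ij}$. By (c), $T_X\ge M_\xi+\delta$ with probability at least $1-p_1\exp(-p_1p^{-1/4})\ge1-1/n$. By (a), the Gaussian counterparts of the $\eta^{jk}$ have standard deviations at most $n^{-2}$. Since $\delta\ge cn^{-1/2}$, we can couple $T_Y$ and $M_0$ so that $T_Y\le M_0+\delta/2$ with probability at least $1-1/n$. Therefore
\[
P(T_Y\le z_0+\delta/2)-P(T_X\le z_0+\delta/2)\ge\tfrac12-P(M_\xi\le z_0-\delta/2)-2/n.
\]
By \eqref{gmax}, either the right side or the Kolmogorov distance between $M_\xi$ and $M_0$ is at least $c\min\{1,\delta\sqrt l\}$. In the first case the process $x$ proves the claim. In the second case the process without $\eta$ does.
\end{proof}

Corollary~\ref{cor:ga} follows by comparing powers of $n$. The i.i.d.\ members of the class are the same for every $\alpha$, so their exponent is the value of $\kappa_G$ for $\alpha>1$.

\subsection{Proofs of the main results in Section \ref{sec:boot}}

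\begin{proof}[Proof of Lemma \ref{lem:comp}]
We may assume that $\varepsilon$ is small, and we pass to orthants. The diagonal entries of $\Sigma^1$ are $\bar\sigma_j^2$ with $\bar\sigma_j=1+O(\varepsilon)$. Rescaling $\Sigma^1$ to a correlation matrix $(\sigma^1_{jk})$ therefore costs $C\varepsilon L$. Before rescaling, the variance of the sum or difference of coordinates $j$ and $k$ is
\[
(\bar\sigma_j-\bar\sigma_k)^2+2\bar\sigma_j\bar\sigma_k(1\pm\sigma^1_{jk}).
\]
Choosing the sign opposite to that of $\sigma^0_{jk}$, the hypothesis gives
\[
|\sigma^1_{jk}-\sigma^0_{jk}|\le C\varepsilon(1-|\sigma^0_{jk}|)+C\varepsilon^2.
\]
Since $\varepsilon$ is small, this remains true with $\sigma^s_{jk}=(1-s)\sigma^0_{jk}+s\sigma^1_{jk}$ on the right, for every $s\in[0,1]$. Mixing both matrices with a vanishing multiple of the identity preserves the inequality, so we may take them to be nonsingular.

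Let $F^s$ be the function $F_1$ built from $(\sigma_{jk}^s)$, with $\beta=\sqrt L/\varepsilon$. The heat equation gives $\partial_sF^s=\sum_{j<k}(\sigma^1_{jk}-\sigma^0_{jk})\partial_j\partial_kF^s$. Lemma~\ref{lem:smooth} and anti-concentration give $\sum_{j<k}\partial_j\partial_kF^s\le3\beta V_1\le C\beta\sqrt L$. With Lemma~\ref{lem:ridge}(i), we obtain
\[
|\partial_sF^s|\le C\varepsilon L+C\varepsilon^2\beta\sqrt L\le C\varepsilon L.
\]
Removing the smoothing costs $CL^{3/2}/\beta+4pe^{-L}\le C\varepsilon L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boot}]
Here $\lesssim$ means inequality up to a factor $CK^C$. We may assume that $\varepsilon_n$ is small, so that $L\le m$ and $L^3\le N$. Note that $1\le\sigma_j\le C$. Extend the weights by zero. Then $|w_i-w_{i'}|\le C\min\{1,|i-i'|/m\}$.

Let $I_k=((k-1)m,km]$. With $D_i$ and $\cQ_i$ as in the proof of Theorem~\ref{thm:gen}, define
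\[
\widetilde A_1=m^{-1/2}\sum_iw_ix_i,\qquad W_1=m^{-1/2}\sum_iw_iD_i,\qquad B_1=\E(W_1\mid\cF_{I_1}).
\]
Define $\widetilde A_k,W_k,B_k$ by shifting time. Let $\widehat B_k$ be $B_k$ truncated in the same way as $A_k$. The $\widehat B_k$ are i.i.d., and $\cov W_k=\Sigma$. By \eqref{rio}, $\|B_{kj}\|_q\le Cq^{\nu+1/2}$. Taking $q=10K$ gives $\|\widehat B_{kj}-B_{kj}\|_4\le n^{-2}$.

\emph{Step 1: bias.} We have $\sqrt m(\widetilde A_1-W_1)=\sum_{i\le m}d_i$, where $d_i=\sum_{k\ge0}(w_{i+k}-w_i)\cQ_ix_{i+k}$. The $d_i$ are orthogonal, and
\[
\|d_{ij}\|_2\le\frac Cm\sum_{k=1}^m\Theta_{k,j,2}\lesssim m^{-\alpha},\qquad
\sum_{i\le-m}\|d_{ij}\|_2\le Cm\Theta_{m,j,2}\le Cm^{1-\alpha}.
\]
Also, for $i\in I_1$, \eqref{cut} and $\alpha\le1$ give $w_i\|D_{ij}-\E(D_{ij}\mid\cF_{I_1})\|_2\le Cm^{-\alpha}$. Hence
\begin{equation}\label{bias}
\|\widetilde A_{kj}-W_{kj}\|_2+\|W_{kj}-B_{kj}\|_2\lesssim m^{-\alpha}.
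\end{equation}
In particular, $\Sigma^0=\E\widehat B_1\widehat B_1'$ satisfies $d(N(0,\Sigma^0),Z)\lesssim Lm^{-\alpha}$, and its diagonal entries lie in $[1/2,C]$.

\emph{Step 2: independent blocks.} Expand $B_1$ over the dyadic subintervals of $I_1$ as in Step 2 of the proof of Theorem~\ref{thm:gen}, now with $w_iD_i$ in place of $D_i$. The terms are uncorrelated, and those of equal length are independent. By the argument for \eqref{R}, together with \eqref{ompoly}, their coordinates have $L^K$ norm $\lesssim m^{-a}$.

To each length we apply the Hoffmann-J\o rgensen inequality $\|\sum\xi_i\|_4\le C\|\sum\xi_i\|_2+C\|\max|\xi_i|\|_4$, valid for independent centered $\xi_i$. For every fixed $u$ with bounded $\ell^1$ norm, this gives
\[
\|u'\widehat B_1\|_4^2\lesssim u'\Sigma^0u+m^{-2a}\le u'\Sigma^0u+m^{-\alpha}.
\]
Put $\Sigma^1=N^{-1}\sum_k\widehat B_k\widehat B_k'$. By Bernstein's inequality, with probability at least $1-2e^{-L}$,
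\[
|u'(\Sigma^1-\Sigma^0)u|\lesssim\sqrt{L/N}\,(u'\Sigma^0u+m^{-\alpha})+L/N.
\]
Standardize the coordinates by the diagonal of $\Sigma^0$, and take a union bound over $\mathcal V$. Lemma~\ref{lem:comp} shows that, with probability at least $1-1/n$,
\begin{equation}\label{indep}
d(N(0,\Sigma^1),Z)\lesssim L(m^{-\alpha}+\sqrt{L/N}).
\end{equation}

\emph{Step 3: the dependent remainder.} Fix $j$, and put $\Upsilon_k=\min\{(\widetilde A_{kj}-B_{kj})^2,4K^{2\nu+2}\}$. We claim that, with probability at least $1-Ce^{-L}$,
\begin{equation}\label{rem}
\frac1N\sum_k\Upsilon_k\lesssim m^{-2\alpha}+L/N+(r_n/L)^2.
\end{equation}
The variables $\Upsilon_k^0=\E(\Upsilon_k\mid\cF_{I_{k-1}\cup I_k})$ are nonnegative, $1$-dependent and bounded by $4K^{2\nu+2}$. By \eqref{bias} and Bernstein's inequality, their average is $\lesssim m^{-2\alpha}+L/N$ with the required probability.

Next, $\Upsilon_k-\Upsilon_k^0=\sum_{i\le(k-2)m}\cQ_i\Upsilon_k$. For these $i$, resampling $\epsilon_i$ leaves $B_k$ unchanged. Since $\Upsilon_k$ is a $4K^{\nu+1}$-Lipschitz function of $\widetilde A_{kj}$,
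\[
\|\cQ_i\Upsilon_k\|_q\lesssim m^{-1/2}\sum_{t\in I_k}\theta_{t-i,j,q}.
\]
For $M=m,2m,4m,\dots$, let $d_{i,M}$ be the sum of $\cQ_i\Upsilon_k$ over those $k\le N$ with $M<(k-1)m+1-i\le2M$. As $i$ varies, these are reverse martingale differences. Each $d_{i,M}$ is $\cF_{[i,i+3M]}$-measurable, and $\|d_{i,M}\|_q\lesssim m^{-1/2}q^\nu M^{-\alpha}$.

Suppose $M\le n$. Group the indices $i$ into at most $4n/M$ consecutive stretches of length $M$. By \eqref{rio}, each stretch sum has $L^q$ norm $\lesssim m^{-1/2}q^{\nu+1/2}M^{1/2-\alpha}$. Stretch sums at least four apart are independent. Apply \eqref{lat} to each of the four residue classes, padded with zeros to $N'=\lceil4n/M\rceil$ terms.

If $q<K$ and $N'>L$, we bound $(L/q)(N'/L)^{1/q}$ by $\sqrt{N'L}$. Otherwise $(N'/L)^{1/q}\le e$. In that case $q\le L\le M\le Cnq/L$, which gives
\[
\frac Lq\,q^{\nu+1/2}M^{1/2-\alpha}\le C\sqrt{nL}\,(L/n)^aq^{\nu-\alpha}\le C\sqrt{n/L}\;r_n.
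\]
Together these bounds yield
\[
\Big\|\sum_id_{i,M}\Big\|_L\lesssim\sqrt{NL}\,(m^{-\alpha}+r_n/L).
\]

Suppose $M>n$. Then $\sum_i\|d_{i,M}\|_L\lesssim nm^{-1/2}L^\nu M^{-\alpha}$. By \eqref{rio}, $\|\sum_id_{i,M}\|_L\lesssim\sqrt{NL}\,L^\nu M^{-\alpha}$. The sum of this bound over dyadic $M>n$ is $\lesssim\sqrt{NL}\,r_n/L$.

Adding the contributions of all $M$ and applying Markov's inequality, we get
\[
\Big|\frac1N\sum_k(\Upsilon_k-\Upsilon_k^0)\Big|\lesssim\sqrt{L/N}\,(m^{-\alpha}+r_n/L)
\]
with probability at least $1-e^{-L}$. This proves \eqref{rem}.

\emph{Step 4: conclusion.} With probability at least $1-\rho_n-1/n$, we have $\|X\|_\infty\le C\sqrt L$. On this event,
\[
|\widehat A_{kj}-\widehat B_{kj}|\le\Upsilon_k^{1/2}+C\sqrt m\,|\bar x_j|\le\Upsilon_k^{1/2}+C\sqrt{L/N}.
\]
Condition on the innovations. Then $N^{-1/2}\sum_ke_k\widehat B_k\sim N(0,\Sigma^1)$. On the event where \eqref{rem} also holds for every $j$, this vector differs from $X^*$ by a centered Gaussian vector with standard deviations $\lesssim m^{-\alpha}+\sqrt{L/N}+r_n/L$. Now \eqref{pert}, \eqref{indep} and Theorem~\ref{thm:ga}(i) give $P(\rho_n^*>\varepsilon_n)\le\varepsilon_n$.

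When $\rho_n^*\le\varepsilon_n$, the critical value $c^*(\gamma)$ lies between the $(\gamma-\varepsilon_n)$- and $(\gamma+\varepsilon_n)$-quantiles of $\|X\|_\infty$. The atoms of $\|X\|_\infty$ have mass at most $2\rho_n\le2\varepsilon_n$. The coverage bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Give each coordinate $(j,k)$ an independent fair bit $\chi_{jk}$. The bit selects one of two laws for an observed path of length $n$, with densities $f_0$ and $f_1$. The paths are independent given the bits. Let $P_\chi$ be the resulting law of $X$.

Let $\chi'$ be drawn from the posterior, conditionally independently of $\chi$. Then $\chi$ and $\chi'$ have the same joint law with the data. By the triangle inequality, the Bayes risk of any estimator is at least $\frac12\E\,d(P_\chi,P_{\chi'})$. Each coordinate belongs to $\mathcal S=\{(j,k):\chi_{jk}=1,\ \chi'_{jk}=0\}$ independently, with probability
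\begin{equation}\label{overlap}
\frac12\int\frac{f_0f_1}{f_0+f_1}\ge\frac14\int f_0\wedge f_1.
\end{equation}
We apply this in two models.

\emph{Rare events.} Observe $\xi_{ij}+\chi_{jk}\eta_i^{jk}$, where the $\xi_{ij}$ are i.i.d.\ standard normal and the $\eta^{jk}$ are as before. The mean of $\eta$ is absorbed in $\mu$. The centered process lies in $\cP(\alpha,\nu)$ because $\nu\ge1/2$. Reveal $\xi$ to the estimator, which can only lower the risk. The two path laws are then those of $0$ and of $\eta$.

By Lemma~\ref{lem:eta}(b), the probability in \eqref{overlap} is at least $1/8$. So with probability at least $1/2$, every row $j$ contains at least $p_1/16$ elements of $\mathcal S$. Consider the orthant that bounds the coordinates in $\mathcal S$ by $z_0$. It has probability $1/2$ under $P_{\chi'}$. By Lemma~\ref{lem:eta}(c), it has probability at most $P(M_0\le z_0-\delta)+1/n$ under $P_\chi$. By \eqref{gmax}, the risk is at least $c\min\{1,r_n/K\}$.

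\emph{Long run variances.} Put $m=\lceil(n/l)^{1/(2\alpha+1)}\rceil\le n/2$ and $\delta=c(m+1)^{-\alpha}$. With independent standard normal innovations for each coordinate, observe
\[
\epsilon_i+\chi_{jk}\frac\delta m\sum_{h=1}^m\epsilon_{i-h}.
\]
This process lies in $\cP(\alpha,\nu)$ for small $c$. When the bit is one, the path has covariance matrix $\mathrm{Id}+E$, where $\|E\|_{\rm op}\le3\delta\le1/2$ and $\|E\|_F^2\le Cn\delta^2/m$. The Kullback--Leibler divergence of $f_1$ from $f_0$ is therefore at most $\|E\|_F^2/2$, which is at most $l/4$ for small $c$. By \cite[Lemma 2.6]{tsy}, $\int f_0\wedge f_1\ge p^{-1/4}/2$. Hence $|\mathcal S|\ge p_1$ with probability at least $1/2$.

Choose $p_1$ coordinates in $\mathcal S$, and consider the orthant that bounds them by $z_0$. These coordinates of $X$ are independent and Gaussian. Their variance is $1$ under $P_{\chi'}$ and at least $1+\delta$ under $P_\chi$. By \eqref{gmax} with $h=z_0\{1-(1+\delta)^{-1/2}\}$, the two probabilities differ by at least $c\min\{1,\delta l\}$. Since $\delta l\asymp s_n$, the risk is at least $c\min\{1,s_n\}$.

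The larger of the two lower bounds proves the theorem.
\end{proof}

Corollary~\ref{cor:boot} follows from Theorems~\ref{thm:boot} and~\ref{thm:low} by comparing powers of $n$.

\end{document}
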